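\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A sharp comparison theorem for measures\\ strongly log-concave on a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

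Let $d\mu(z)=e^{-V(z)}dz$ be a probability measure on $\R^n$ with a $C^2$ potential. Its Poincar\'e and log-Sobolev constants $c_P(\mu)$ and $c_{LS}(\mu)$ are the smallest numbers for which
$$\Var_\mu(f)\le c_P(\mu)^2\,\E_\mu\abs{\nabla f}^2,\qquad \Ent_\mu(f^2)\le 2c_{LS}(\mu)^2\,\E_\mu\abs{\nabla f}^2$$
hold for locally Lipschitz $f$. Its concentration function is $\alpha_\mu(r)=\sup\{1-\mu(A_r):\mu(A)=1/2\}$, where $A_r$ is the set of points at distance at most $r$ from $A$. If $\nabla^2V\ge\eta\,\Id$ with $\eta>0$, none of these quantities exceeds its value for the Gaussian measure of covariance $\eta^{-1}\Id$ \cite{BE,BL}. Caffarelli's theorem \cite{Caf} gives a common reason: $\mu$ is a $1$-Lipschitz image of that Gaussian.

Bizeul \cite{Biz} studied the weaker condition $\nabla^2V\ge\eta P_E$, where $P_E$ is the orthogonal projector onto a subspace $E$ of codimension $k$. Let $\bar\mu$ be the marginal of $\mu$ on $E^\perp$, let $Q$ be its covariance matrix, and put $q=\norm{Q}_{op}$. Let $\Psi_k$ be the supremum of $c_P$ over isotropic log-concave measures on $\R^k$. Using stochastic localization, he proved that, with $\ell=\max(\log k,1)$,
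\begin{equation}\label{eq:bizeul}
c_P(\mu)\lesssim\max\left(\frac1{\sqrt\eta},\,\Psi_k\sqrt{q\ell}\right),\qquad
\alpha_\mu(r)\lesssim\exp\left(-c\min\left(\frac r{\sqrt q},\,\eta r^2,\,\frac{r^2}{\Psi_k^2\,q\,\ell}\right)\right).
\end{equation}
Here $\lesssim$ hides a universal factor and $c>0$ is a universal constant.

The KLS conjecture \cite{KLS}, that $\sup_k\Psi_k<\infty$, has since been proved by Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ}, and Balasubramanian and Kasiviswanathan \cite{BK}. The proof presented by E.~Milman \cite{Mil26} gives $\Psi_k^2\le161$. The covariance matrix of $\mu$ has norm at most $1/\eta+q$, so one now has $c_P(\mu)^2\le161(1/\eta+q)$. For concentration, the KLS theorem alone gives exponential decay at scale $\sqrt{1/\eta+q}$, and inserting it in \eqref{eq:bizeul} leaves the factor $\ell$. When $\bar\mu$ is subgaussian, the main result of \cite{OAI} determines $c_{LS}(\mu)$ up to a universal factor.

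We prove an exact comparison in place of these estimates: $\mu$ is controlled by its marginal $\bar\mu$, convolved with a Gaussian of variance $1/\eta$. The comparison comes from a Lipschitz transport map, and it does not require $V$ to be convex.

To state it, call a real random variable $\zeta$ a \emph{model} for a probability measure $\nu$ if, for every $1$-Lipschitz function $f$, the law of $f$ under $\nu$ is that of $\psi(\zeta)$ for some nondecreasing $1$-Lipschitz $\psi:\R\to\R$. Suppose that the distribution function $F$ of $\zeta$ is continuous and strictly increasing. Then being a model is equivalent to the isoperimetric inequality
\begin{equation}\label{eq:iso}
\nu(A_r)\ge F\left(F^{-1}(\nu(A))+r\right)\qquad\text{for all $r>0$ and Borel sets $A$ with $0<\nu(A)<1$}.
\end{equation}
In one direction take $f=d(\cdot,A)$; in the other take for $\psi(u)$ the quantile of $f$ at level $F(u)$. We write $\gamma_N$ for the standard Gaussian measure on $\R^N$.

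\begin{theorem}\label{thm:main}
Let $d\mu=e^{-V}dz$ be a probability measure on $\R^n$ with $V$ of class $C^2$. Assume that for a subspace $E$ and some $\eta>0$, $\kappa\ge0$,
\begin{equation}\label{eq:hyp}
\nabla^2V\ge\eta P_E-\kappa P_{E^\perp}.
\end{equation}
Let $\bar\mu$ be the marginal of $\mu$ on $E^\perp$ and set $\beta=\sqrt{1+\kappa/\eta}$.
\begin{enumerate}[(i)]
\item One has
$$c_P(\mu)^2\le\frac1\eta+\beta^2c_P(\bar\mu)^2,\qquad c_{LS}(\mu)^2\le\frac1\eta+\beta^2c_{LS}(\bar\mu)^2.$$
Moreover, if $c_P(\bar\mu)\le\sigma$ with $0<\sigma<\infty$, and $q$ is the norm of the covariance matrix of $\bar\mu$, then
\begin{equation}\label{eq:refined}
c_P(\mu)^2\le\max\left(\frac1\eta+\beta^2q\,,\ \frac{q}{\eta\sigma^2}+\beta^2\sigma^2\right).
\end{equation}
\item If $\zeta$ is a model for $\bar\mu$ and $\Gamma$ is an independent standard Gaussian variable, then $\beta\zeta+\Gamma/\sqrt\eta$ is a model for $\mu$.
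\item For every $L>1$ there are an integer $N$ and a map $\Theta:E^\perp\times\R^N\to\R^n$ which pushes $\bar\mu\otimes\gamma_N$ forward to $\mu$ and satisfies
$$\abs{\Theta(y,g)-\Theta(y',g')}\le L\left(\beta\abs{y-y'}+\frac{\abs{g-g'}}{\sqrt\eta}\right).$$
\item If $\kappa=0$, then $\mu$ is the image of $\bar\mu*\mathcal N(0,\eta^{-1}\Id_n)$ under a $\frac65$-Lipschitz map from $\R^n$ to $\R^n$.
\end{enumerate}
\end{theorem}

The theorem does not use the KLS bound. Combining the two gives the following form of \eqref{eq:bizeul}.

\begin{coro}\label{coro}
Assume that $\nabla^2V\ge\eta P_E$, where $E$ has codimension $k\ge1$.
\begin{enumerate}[(i)]
\item $\displaystyle c_P(\mu)^2\le\max\left(\frac1\eta+q\,,\ \frac1{\eta\Psi_k^2}+\Psi_k^2q\right)$. In particular $\displaystyle c_P(\mu)^2\le\frac1\eta+q$ whenever $\eta q\le\frac1{161}$.
\item There is a universal $c>0$ such that for all $r>0$ and $0<\theta<1$,
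$$\alpha_\mu(r)\le\frac12\exp\left(-(1-\theta)^2\,\frac{\eta r^2}2\right)+\frac12\exp\left(-\frac{c\,\theta r}{\sqrt q}\right).$$
\end{enumerate}
\end{coro}

Taking $\theta=1/2$ removes the third term from the minimum in \eqref{eq:bizeul}. Taking $\theta$ small recovers the exact Gaussian rate $\eta r^2/2$ in the range $r\ll1/(\eta\sqrt q)$.

\begin{remark}
Parts \textit{(i)}--\textit{(iii)} of the theorem are sharp for all $\eta$ and $\kappa$. On $\R^2$, with $E$ the $x$-axis and $\kappa\lambda^2<\eta$, consider the Gaussian measure with potential
$$\tfrac\eta2x^2-\tfrac\kappa2y^2+m(y-\lambda x)^2,\qquad m\to\infty.$$
It satisfies \eqref{eq:hyp} and converges to a Gaussian measure on the line $y=\lambda x$. In the limit, the marginal has variance $q=\lambda^2/(\eta-\kappa\lambda^2)$, which can be any positive number. The variance along the line is $1/\eta+\beta^2q$. Hence the inequalities in \textit{(i)} and \textit{(ii)} become equalities, and neither $\beta$ nor $1/\sqrt\eta$ can be lowered in \textit{(iii)}.

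Now let $\kappa=0$ and $1\le k<n$. This example, and products of a Gaussian on $E$ with a log-concave measure on $E^\perp$, show that $c_P(\mu)^2$ can approach $\max(1/\eta+q,\Psi_k^2q)$. So Corollary \ref{coro}\textit{(i)} is exactly optimal when $\eta q\Psi_k^2\le1$. Otherwise it is off by a factor at most $1+\Psi_k^{-2}\le5/4$. The product of a Gaussian with a measure having exponential tails shows that both terms are needed in Corollary \ref{coro}\textit{(ii)}.
\end{remark}

\begin{remark}
For $E=\R^n$, parts \textit{(i)} and \textit{(ii)} are the theorems of Bakry--\'Emery \cite{BE} and Bakry--Ledoux \cite{BL}. In general, \textit{(ii)} with a Gaussian $\zeta$ says that the Gaussian isoperimetric constant follows the same additive rule as $c_P$ and $c_{LS}$. By the contraction principle of \cite{Mil18}, \textit{(iv)} also compares the whole spectrum of $\mu$ with that of the smoothed marginal.

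The two-scale criteria of \cite{GOVW,Lel} also deduce a log-Sobolev inequality from that of a marginal. They ask less of the conditional measures, but they need an upper bound on the mixed derivatives of $V$, which enters the constant. No upper bound is needed here. It would not be enough to assume that $V$ is convex and that its restrictions to the translates of $E$ are $\eta$-convex, as the potential $\frac\eta2(x-\lambda y)^2+\frac12y^2$ shows for large $\lambda$.
\end{remark}

\begin{remark}
We do not know whether $6/5$ can be replaced by $1$ in \textit{(iv)}. The constants in \textit{(iii)} are optimal, but they are obtained with auxiliary Gaussian variables. We also do not determine the exact supremum of $c_P(\mu)$ when $\eta q\Psi_k^2>1$.
\end{remark}

The proof builds on the heat-flow construction of contractions by Kim and E.~Milman \cite{KM}; see also \cite{KP,MS1}. Run for a short time, this flow exhibits $\mu$ as a $1$-Lipschitz image of a noisy copy of itself that has been shrunk along $E$. Shrinking increases the curvature along $E$, so the next step needs less noise. Repeating the step collapses $\mu$ onto its marginal, and the variances of the noises add up to about $1/\eta$. Auxiliary Gaussian variables were used to build contractions in the Brownian transport map of Mikulincer and Shenfeld \cite{MS2}.

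Two known lemmas will be needed, and we include their short proofs. The first is the usual way of taking limits of Lipschitz transports \cite{KM,MS1}.

\begin{lemma}\label{lem:limit}
Let $T_j:\R^n\to\R^n$ be $L$-Lipschitz maps and let $\nu_j,\nu,\nu'$ be probability measures such that $\nu_j\to\nu$ and $(T_j)_\#\nu_j\to\nu'$ weakly. Then a subsequence of $(T_j)$ converges locally uniformly to a map $T$ with $T_\#\nu=\nu'$.
\end{lemma}
\begin{proof}
By tightness, some ball $B$ satisfies $\nu_j(B)>1/2$ and $\nu_j(T_j^{-1}B)>1/2$ for all $j$. Then $T_j(B)$ meets $B$, so the sequence $T_j(0)$ is bounded and the Arzel\`a--Ascoli theorem applies. Locally uniform convergence and tightness give $(T_j)_\#\nu_j\to T_\#\nu$ along the subsequence.
\end{proof}

The second is a case of a theorem of Lewis and Thompson \cite{LT} on the dispersive order. We write $\varphi$ and $\Phi$ for the density and the distribution function of $\gamma_1$.

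\begin{lemma}\label{lem:disp}
Let $\zeta$ be a real random variable, $\Gamma$ an independent standard Gaussian, and $\psi$ a nondecreasing $1$-Lipschitz function. If $\PP(\psi(\zeta)+\Gamma\le0)=\PP(\zeta+\Gamma\le a)$ for some $a\in\R$, then for all $r\ge0$,
$$\PP(\psi(\zeta)+\Gamma\le r)\ge\PP(\zeta+\Gamma\le a+r).$$
\end{lemma}
\begin{proof}
The difference of the two sides is
$$\Delta(r)=\E\int_{\psi(\zeta)}^{\zeta-a}\varphi(w)\,e^{rw-r^2/2}\,dw.$$
Since $\Delta(0)=0$, the continuous nondecreasing function $u\mapsto u-a-\psi(u)$ vanishes at some $u_0$. Put $w_0=\psi(u_0)$. For $u\ge u_0$ we have $w_0\le\psi(u)\le u-a$, and for $u\le u_0$ we have $u-a\le\psi(u)\le w_0$. In both cases, replacing $e^{rw}$ by $e^{rw_0}$ does not increase the signed integral. Thus $\Delta(r)\ge e^{rw_0-r^2/2}\Delta(0)=0$.
\end{proof}

\section{A flow adapted to the subspace}

From now on $\mu$ satisfies \eqref{eq:hyp}. We write $z=(x,y)$ with $x\in E$ and $y\in E^\perp$, and we set
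$$H=\eta P_E-\kappa P_{E^\perp},\qquad U(z)=V(z)-\tfrac12\langle Hz,z\rangle,$$
so that $U$ is convex. Let $Z=(X,Y)$ have law $\mu$, and let $G$ be an independent standard Gaussian vector in $\R^n$. For $s,t>0$, let $\mu_{s,t}$ be the law of $M_{s,t}Z+\Sigma_{s,t}^{1/2}G$, where
$$M_{s,t}=e^{-\eta s/2}P_E+e^{\kappa t/2}P_{E^\perp},\qquad
\Sigma_{s,t}=\left(\int_0^se^{-\eta u}du\right)P_E+\left(\int_0^te^{\kappa u}du\right)P_{E^\perp}.$$
In other words, we run the diffusion with generator $\frac12(\Delta-Hz\cdot\nabla)$ for time $s$ along $E$ and for time $t$ along $E^\perp$. The density of $\mu_{s,t}$ is positive and smooth in $(s,t,z)$, and we write it as
$$\rho_{s,t}(z)=\exp\left(-U_{s,t}(z)-\tfrac12\langle Hz,z\rangle\right).$$
The two Fokker--Planck equations then take the form
\begin{equation}\label{eq:FP}
\partial_s\rho_{s,t}=-\tfrac12\dv_x(\rho_{s,t}\nabla_xU_{s,t}),\qquad
\partial_t\rho_{s,t}=-\tfrac12\dv_y(\rho_{s,t}\nabla_yU_{s,t}).
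\end{equation}

\begin{lemma}\label{lem:hessian}
Put $a(s)=\eta/(e^{\eta s}-1)$ and $b(t)=\kappa+1/t$. Then
$$0\le\nabla^2U_{s,t}\le a(s)P_E+b(t)P_{E^\perp},\qquad
\norm{P_E\,\nabla^2U_{s,t}\,P_{E^\perp}}_{op}\le\tfrac12\sqrt{a(s)b(t)}.$$
\end{lemma}
\begin{proof}
We drop the indices on $M$ and $\Sigma$. The matrices $M,\Sigma,H$ commute and satisfy $M^2+H\Sigma=\Id$. Hence
$$\langle Hw,w\rangle+\langle\Sigma^{-1}(z-Mw),z-Mw\rangle=\langle\Sigma^{-1}z,z\rangle+\langle\Sigma^{-1}w,w\rangle-2\langle\Sigma^{-1}Mz,w\rangle,$$
which is symmetric in $z$ and $w$. Using this symmetry in the convolution integral that defines $\rho_{s,t}$, we get
$$e^{-U_{s,t}(z)}=\E\,e^{-U(Mz+\Sigma^{1/2}G)}.$$
By Pr\'ekopa's theorem \cite{Pre}, $U_{s,t}$ is convex.

Next, $\rho_{s,t}(z)e^{\langle\Sigma^{-1}z,z\rangle/2}$ is the Laplace transform of a positive measure, so it is log-convex. This gives $\nabla^2U_{s,t}\le\Sigma^{-1}-H\le D$, where $D=a(s)P_E+b(t)P_{E^\perp}$. Finally, the matrix $D^{-1/2}\nabla^2U_{s,t}D^{-1/2}-\frac12\Id$ has norm at most $\frac12$, and so does its off-diagonal block.
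\end{proof}

In particular $\nabla U_{s,t}$ is globally Lipschitz, locally uniformly in $s,t>0$. The velocity fields in \eqref{eq:FP} therefore generate flows of diffeomorphisms, and these flows carry the measures $\mu_{s,t}$ onto one another. We use them in two directions. The first, along the diagonal, is the argument of \cite{KM}.

\begin{prop}\label{prop:step}
For every $t>0$, $\mu$ is the image of $\mu_{t,t}$ under a $1$-Lipschitz map.
\end{prop}
\begin{proof}
Let $0<\eps<t$. By \eqref{eq:FP}, the flow of $\dot z_u=\frac12\nabla U_{u,u}(z_u)$, for $u$ between $\eps$ and $t$, carries $\mu_{\eps,\eps}$ to $\mu_{t,t}$. For two trajectories, convexity gives
$$\frac d{du}\abs{z_u-z_u'}^2=\langle\nabla U_{u,u}(z_u)-\nabla U_{u,u}(z_u'),z_u-z_u'\rangle\ge0.$$
So the inverse flow is $1$-Lipschitz. Since $\mu_{\eps,\eps}\to\mu$ weakly as $\eps\to0$, Lemma \ref{lem:limit} applies.
\end{proof}

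In the second direction we freeze $t$ and let $s$ tend to infinity, which makes the two blocks independent. The limit of $\mu_{s,t}$ is the law $\mu_{\infty,t}$ of
\begin{equation}\label{eq:source}
(0,e^{\kappa t/2}Y)+\Sigma_{\infty,t}^{1/2}G,\qquad \Sigma_{\infty,t}=\frac1\eta P_E+\left(\int_0^te^{\kappa u}du\right)P_{E^\perp}.
\end{equation}
This law depends on $\mu$ only through $\bar\mu$.

\begin{prop}\label{prop:decouple}
For every $t>0$, $\mu$ is the image of $\mu_{\infty,t}$ under a map with Lipschitz constant at most $\frac12(\delta+\sqrt{\delta^2+4})$, where
$$\delta=\frac12\sqrt{\frac{\kappa+1/t}{\eta}}\ \arcsin\left(e^{-\eta t/2}\right).$$
\end{prop}
\begin{proof}
The flow of $\dot x_s=\frac12\nabla_xU_{s,t}(x_s,y)$, with $y$ fixed and $s\ge t$, carries $\mu_{t,t}$ to $\mu_{s,t}$. Consider two trajectories $(x_s,y)$ and $(x_s',y')$. Convexity in $x$ and the off-diagonal bound of Lemma \ref{lem:hessian} give
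$$\frac d{ds}\abs{x_s-x_s'}^2\ge\langle\nabla_xU_{s,t}(x_s',y)-\nabla_xU_{s,t}(x_s',y'),x_s-x_s'\rangle\ge-\frac12\sqrt{a(s)b(t)}\,\abs{y-y'}\,\abs{x_s-x_s'}.$$
Therefore
$$\abs{x_t-x_t'}\le\abs{x_s-x_s'}+\frac{\sqrt{b(t)}}4\,\abs{y-y'}\int_t^\infty\sqrt{a(u)}\,du=\abs{x_s-x_s'}+\delta\abs{y-y'},$$
since $\int_t^\infty\sqrt{a(u)}\,du=2\eta^{-1/2}\arcsin(e^{-\eta t/2})$.

The inverse flow, from $\mu_{s,t}$ to $\mu_{t,t}$, thus has Lipschitz constant at most the operator norm of $\left(\begin{smallmatrix}1&\delta\\0&1\end{smallmatrix}\right)$, which is $\frac12(\delta+\sqrt{\delta^2+4})$. Let $s\to\infty$ using Lemma \ref{lem:limit}, and compose with the map of Proposition \ref{prop:step}.
\end{proof}

\section{Control of the iteration}

We now apply Proposition \ref{prop:step} many times and Proposition \ref{prop:decouple} once. For a positive definite matrix $S$, we write $\lambda_{\min}(S)$ and $\lambda_{\max}(S)$ for its extreme eigenvalues.

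\begin{prop}\label{prop:chain}
For every $\eps>0$ there are an integer $m\ge1$, a number $0<\beta'\le(1+\eps)\beta$, positive definite matrices $S_0,\dots,S_m$ and maps $T_0,\dots,T_m:\R^n\to\R^n$ with the following properties.
\begin{enumerate}[(a)]
\item $T_0,\dots,T_{m-1}$ are $1$-Lipschitz, and $T_m$ is $(1+\eps)$-Lipschitz.
\item $\displaystyle\sum_{j=0}^m\lambda_{\max}(S_j)\le\frac{1+\eps}\eta$ and $\displaystyle\sum_{j=0}^{m-1}\lambda_{\min}(S_j)\ge\frac1{(1+\eps)\eta}$.
\item Let $Y\sim\bar\mu$ and $G_0,\dots,G_m\sim\gamma_n$ be independent, and define
\begin{equation}\label{eq:chain}
W_{m+1}=(0,\beta'Y),\qquad W_j=T_j\left(W_{j+1}+S_j^{1/2}G_j\right)\quad\text{for }j=m,\dots,0.
\end{equation}
Then $W_0$ has law $\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\tau>0$. Starting from $\beta_0=1$, define
$$\eta_j=\eta e^{j\tau},\qquad t_j=\frac\tau{\eta_j},\qquad\kappa_j=\frac\kappa{\beta_j^2},\qquad\beta_{j+1}=\beta_je^{\kappa_jt_j/2},\qquad Z_j=(e^{-j\tau/2}X,\beta_jY).$$
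The law of $Z_j$ satisfies \eqref{eq:hyp} with parameters $\eta_j$ and $\kappa_j$. For these parameters, $M_{t_j,t_j}Z_j=Z_{j+1}$. Let $S_j$ be the corresponding matrix $\Sigma_{t_j,t_j}$. Proposition \ref{prop:step} provides a $1$-Lipschitz map $T_j$ such that $T_j(Z_{j+1}+S_j^{1/2}G_j)$ has the law of $Z_j$.

Since $\eta_jt_j=\tau$ and $\kappa_jt_j\le\tau\kappa/\eta$, we have
\begin{equation}\label{eq:bounds}
e^{-\tau}t_j\,\Id\le S_j\le e^{\tau\kappa/\eta}t_j\,\Id,\qquad
\beta_{j+1}^2-\beta_j^2=\beta_j^2(e^{\kappa_jt_j}-1)\le\kappa\,e^{\tau\kappa/\eta}t_j.
\end{equation}
The total time is
$$\sum_{j\ge0}t_j=\frac{\tau}{\eta(1-e^{-\tau})},$$
which tends to $1/\eta$ as $\tau\to0$.

We use these steps for $j<m$. At step $m$ we apply instead Proposition \ref{prop:decouple} to the law of $Z_m$, with $t=m/\eta_m$. By \eqref{eq:source}, this gives a map $T_m$ and a matrix $S_m$ such that $T_m((0,\beta'Y)+S_m^{1/2}G_m)$ has the law of $Z_m$, where
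$$\beta'=\beta_me^{\kappa_mt/2},\qquad\lambda_{\max}(S_m)\le\max\left(\frac1{\eta_m},\,te^{\kappa t}\right),\qquad
\delta=\frac12\sqrt{\frac{\kappa_m}{\eta_m}+\frac1m}\,\arcsin(e^{-m/2}).$$
By downward induction $W_j$ has the law of $Z_j$ for $j\le m$, which is \textit{(c)}.

Let $m\to\infty$ with $\tau$ fixed. Then $t\to0$, $\lambda_{\max}(S_m)\to0$, $\beta'/\beta_m\to1$, and the bound on the Lipschitz constant of $T_m$ tends to $1$. By \eqref{eq:bounds}, we also have $\beta_m^2\le1+\kappa e^{\tau\kappa/\eta}\sum_jt_j$, and the right-hand side tends to $\beta^2$ as $\tau\to0$. Choosing first $\tau$ small and then $m$ large gives \textit{(a)}, \textit{(b)} and the bound on $\beta'$.
\end{proof}

The upper bound in \textit{(b)} limits the spreading caused by the noise. The lower bound makes the chain regularizing, and we measure this as follows. For $a>0$, let $\mathcal C(a)$ be the class of Borel functions $p:\R^n\to[0,1]$ such that
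$$\Phi^{-1}(p(z+d))\le\Phi^{-1}(p(z))+\frac{\abs d}{\sqrt a}\qquad\text{for all }z,d\in\R^n,$$
with $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=+\infty$. Let $\mathcal C(0)$ consist of all Borel functions with values in $[0,1]$. These classes decrease as $a$ grows. If $p\in\mathcal C(a)$ and $T$ is $K$-Lipschitz, then $p\circ T\in\mathcal C(a/K^2)$.

The next lemma is a form of the reverse isoperimetric estimate of \cite{BL}. Similar arguments are used to compose Gaussian privacy bounds \cite{DRS}.

\begin{lemma}\label{lem:smooth}
If $p\in\mathcal C(a)$ and $S\ge s\,\Id$ with $s>0$, then $z\mapsto\E\,p(z+S^{1/2}G)$ belongs to $\mathcal C(a+s)$.
\end{lemma}
\begin{proof}
Put $v=\Phi^{-1}\circ p$. The expectation equals $\gamma_{n+1}(B_z)$, where
$$B_z=\{(g,w)\in\R^n\times\R:\ w\le v(z+S^{1/2}g)\}.$$
Given $d$, let $d_1=\frac s{a+s}d$. By assumption $v(\cdot+d)\le v(\cdot+d_1)+\frac{\sqrt a\,\abs d}{a+s}$; this is trivial if $a=0$. Hence $B_{z+d}\subset B_z+e$, where
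$$e=\left(-S^{-1/2}d_1,\ \frac{\sqrt a\,\abs d}{a+s}\right),\qquad\abs e^2\le\frac{s\abs d^2+a\abs d^2}{(a+s)^2}=\frac{\abs d^2}{a+s}.$$
By the Neyman--Pearson lemma, a half-space maximizes $\gamma_{n+1}(B+e)$ among sets $B$ of given Gaussian measure. That is, $\Phi^{-1}(\gamma_{n+1}(B+e))\le\Phi^{-1}(\gamma_{n+1}(B))+\abs e$, and the claim follows.
\end{proof}

Set $N=(m+1)n$. For $y\in E^\perp$ and $g=(g_0,\dots,g_m)\in\R^N$, let $\Theta(y,g)$ be the value of $W_0$ in \eqref{eq:chain} when $Y=y$ and $G_j=g_j$. For a Borel set $A\subset\R^n$, put
$$p_A(y)=\gamma_N\{g:\Theta(y,g)\in A\},\qquad\text{so that}\qquad\mu(A)=\E\,p_A(Y).$$

\begin{lemma}\label{lem:theta}
With $L=(1+\eps)^3$, the map $\Theta$ satisfies the inequality of Theorem \ref{thm:main}\textit{(iii)}. Moreover, if $0<\mu(A)<1$, then $v_A=\Phi^{-1}\circ p_A$ is finite and $L\beta\sqrt\eta$-Lipschitz, and
\begin{equation}\label{eq:enlarge}
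p_{A_r}\ge\Phi\left(v_A+\frac{r\sqrt\eta}L\right)\qquad\text{for all }r>0.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:chain}\textit{(a)},
$$\abs{\Theta(y,g)-\Theta(y',g')}\le(1+\eps)\left(\beta'\abs{y-y'}+\sum_{j=0}^m\lambda_{\max}(S_j)^{1/2}\abs{g_j-g_j'}\right).$$
The first claim follows from the Cauchy--Schwarz inequality and \textit{(b)}. In particular $\Theta(y,\cdot)$ is $L/\sqrt\eta$-Lipschitz, and the Gaussian isoperimetric inequality gives \eqref{eq:enlarge}.

Let $p_0$ be the indicator function of $A$, and let $p_{j+1}(z)=\E\,p_j(T_j(z+S_j^{1/2}G))$. Then $p_A(y)=p_{m+1}(0,\beta'y)$. Lemma \ref{lem:smooth} and \textit{(b)} show that $p_m\in\mathcal C((1+\eps)^{-1}\eta^{-1})$, and one more step gives $p_{m+1}\in\mathcal C((1+\eps)^{-3}\eta^{-1})$. Hence
$$v_A(y')\le v_A(y)+(1+\eps)^{5/2}\beta\sqrt\eta\,\abs{y-y'}\qquad\text{for all }y,y'.$$
Since $p_A$ is neither identically $0$ nor identically $1$, this inequality also shows that $v_A$ is finite everywhere.
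\end{proof}

\section{Proof of the main theorem}

Part \textit{(iii)} is contained in Proposition \ref{prop:chain} and Lemma \ref{lem:theta}, since $\eps$ is arbitrary.

For \textit{(iv)}, apply Proposition \ref{prop:decouple} with $\kappa=0$ and $t=1/\eta$. Then $\mu_{\infty,t}=\bar\mu*\mathcal N(0,\eta^{-1}\Id_n)$ and $\delta=\frac12\arcsin(e^{-1/2})<\frac13$. The Lipschitz constant is at most $(1+\sqrt{37})/6<6/5$.

\begin{proof}[Proof of (ii)]
Let $0<\mu(A)<1$ and $r>0$, and take $L$ and $v_A$ from Lemma \ref{lem:theta}. Put $\zeta'=L\beta\sqrt\eta\,\zeta$. Since $\zeta$ is a model for $\bar\mu$, the variable $-v_A(Y)$ has the law of $\psi(\zeta')$ for some nondecreasing $1$-Lipschitz $\psi$. Integrating $p_A$ and \eqref{eq:enlarge} against $\bar\mu$, we find
$$\mu(A)=\PP(\psi(\zeta')+\Gamma\le0),\qquad\mu(A_r)\ge\PP\left(\psi(\zeta')+\Gamma\le\frac{r\sqrt\eta}L\right).$$
Let $F_L$ be the distribution function of $L\beta\zeta+\Gamma/\sqrt\eta$, which is continuous and strictly increasing. Lemma \ref{lem:disp}, applied to $\zeta'$ with $a=\sqrt\eta\,F_L^{-1}(\mu(A))$, yields
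$$\mu(A_r)\ge F_L\left(F_L^{-1}(\mu(A))+\frac rL\right).$$
As $L\to1$, $F_L\to F_1$ uniformly and $F_L^{-1}\to F_1^{-1}$ pointwise. We obtain \eqref{eq:iso} for $\mu$ with $F=F_1$.
\end{proof}

\begin{proof}[Proof of (i)]
Let $f\in C_c^\infty(\R^n)$ and $\tilde f=f\circ\Theta$. By \textit{(iii)}, almost everywhere,
$$\abs{\nabla_y\tilde f}\le L\beta\,\abs{\nabla f}\circ\Theta,\qquad\abs{\nabla_g\tilde f}\le L\eta^{-1/2}\abs{\nabla f}\circ\Theta.$$
Tensorization and the Gaussian log-Sobolev inequality give
$$\Ent_\mu(f^2)=\Ent_{\bar\mu\otimes\gamma_N}(\tilde f^2)\le2\,\E\left[c_{LS}(\bar\mu)^2\abs{\nabla_y\tilde f}^2+\abs{\nabla_g\tilde f}^2\right]\le2L^2\left(\beta^2c_{LS}(\bar\mu)^2+\frac1\eta\right)\E_\mu\abs{\nabla f}^2.$$
The same computation applies to the variance. Letting $L\to1$ proves the first two inequalities, which extend to locally Lipschitz $f$ by the usual approximation.

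For \eqref{eq:refined} we use the Bochner formula for a diffusion that runs very fast along $E$. As in Klartag's improved Lichnerowicz inequality \cite{Kla}, we then apply a Poincar\'e inequality to partial derivatives.

Write $\norm\cdot$ for the norm of $L^2(\mu)$, with the Hilbert--Schmidt norm on matrices. Let $H^1(\mu)$ be the space of $f\in L^2(\mu)$ with weak gradient in $L^2(\mu)$. The densities of $\mu$ and $\bar\mu$ are positive and continuous, the latter by Pr\'ekopa's theorem. So test functions are dense in $H^1(\mu)$ and in $H^1(\bar\mu)$, and the Poincar\'e inequalities hold on these spaces. For $R\ge1$, let
$$\mathcal L_R=R\,(\Delta_x-\nabla_xV\cdot\nabla_x)+\Delta_y-\nabla_yV\cdot\nabla_y.$$
After a dilation of $E$, this is the usual diffusion operator of a $C^2$ potential. It is therefore essentially self-adjoint on test functions, and the integrated Bochner formula holds (see \cite[Chapter 3]{BGL}). With $\xi=(R\nabla_xu,\nabla_yu)$, that formula reads
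$$\norm{\mathcal L_Ru}^2=R^2\norm{\nabla_x^2u}^2+2R\norm{\nabla_x\nabla_yu}^2+\norm{\nabla_y^2u}^2+\E_\mu\langle\nabla^2V\,\xi,\xi\rangle.$$
By \eqref{eq:hyp} and closure, every $u$ in the domain of $\mathcal L_R$ satisfies
\begin{equation}\label{eq:bochner}
\norm{\nabla_y^2u}^2+\eta\norm{R\nabla_xu}^2\le\norm{\mathcal L_Ru}^2+\kappa\norm{\nabla_yu}^2.
\end{equation}

Fix a centered $h\in H^1(\mu)$ with $\norm h=1$. We already know that $c_P(\mu)<\infty$, so there is a centered $u_R$ with $-\mathcal L_Ru_R=h$. This means that
\begin{equation}\label{eq:weak}
\E_\mu[fh]=\E_\mu\left[\nabla_xf\cdot R\nabla_xu_R+\nabla_yf\cdot\nabla_yu_R\right]\qquad\text{for }f\in H^1(\mu).
\end{equation}
The choice $f=u_R$ gives $\norm{\nabla u_R}^2\le\E_\mu[hu_R]\le c_P(\mu)\norm{\nabla u_R}$, so $(u_R)$ is bounded in $H^1(\mu)$. By \eqref{eq:bochner}, $R\nabla_xu_R$ and $\nabla_y^2u_R$ are bounded in $L^2(\mu)$.

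Along a sequence $R\to\infty$, we therefore have weak convergence $u_R\to u$ in $H^1(\mu)$, together with $R\nabla_xu_R\to w$ and $\nabla_y^2u_R\to\nabla_y^2u$ in $L^2(\mu)$. Since $\nabla_xu=0$, the centered function $u$ depends only on $y$. In the limit, \eqref{eq:weak} becomes
\begin{equation}\label{eq:limit}
\E_\mu[fh]=\E_\mu\left[\nabla_xf\cdot w+\nabla_yf\cdot\nabla u\right].
\end{equation}
Put $s=\norm{\nabla u}^2$. We test \eqref{eq:limit} with three choices of $f$.
\begin{itemize}
\item For $f=u$ we get $s=\E_\mu[hu]\le\sigma\sqrt s$, so $s\le\sigma^2$. Also $\limsup\norm{\nabla_yu_R}^2\le\lim\E_\mu[hu_R]=s$. Thus \eqref{eq:bochner} passes to the limit as
$$\norm{\nabla^2u}^2+\eta\norm w^2\le1+\kappa s.$$
\item For $f$ a linear function of $y$ we get $\abs{\E_{\bar\mu}\nabla u}^2\le q$. The Poincar\'e inequality of $\bar\mu$, applied to each partial derivative of $u$, then gives
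$$\norm{\nabla^2u}^2\ge(s-q)_+/\sigma^2.$$
\item For $f=h$ we get $1\le(\norm w^2+s)\,\norm{\nabla h}^2$.
\end{itemize}
Together these show that
$$c_P(\mu)^2\le\sup_{0\le s\le\sigma^2}\left[\beta^2s+\frac1\eta\left(1-\frac{(s-q)_+}{\sigma^2}\right)\right].$$
We have $q\le\sigma^2$, and the expression in brackets is increasing on $[0,q]$ and affine on $[q,\sigma^2]$. Its maximum is attained at $s=q$ or at $s=\sigma^2$, which is \eqref{eq:refined}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Here $\beta=1$ and $\bar\mu$ is log-concave, so $c_P(\bar\mu)\le\Psi_k\sqrt q$. Part \textit{(i)} is \eqref{eq:refined} with $\sigma^2=\Psi_k^2q$. The first term of the maximum is the larger one when $\eta q\Psi_k^2\le1$, and $\Psi_k^2\le161$ by \cite[Theorem 1]{Mil26}.

For \textit{(ii)}, let $h$ be the Cheeger constant of $\bar\mu$. This is the largest number such that every Borel set $A$ has boundary measure at least $h\min(\bar\mu(A),1-\bar\mu(A))$. For log-concave measures $h\gtrsim1/c_P(\bar\mu)$, by the Buser--Ledoux inequality \cite{Led}. The KLS bound then gives $h\ge c/\sqrt q$.

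In integrated form \cite{BH}, Cheeger's inequality is \eqref{eq:iso} for the variable $\zeta$ with density $\frac h2e^{-h\abs u}$. So $\zeta$ is a model for $\bar\mu$, and by Theorem \ref{thm:main}\textit{(ii)} the symmetric variable $\zeta+\Gamma/\sqrt\eta$ is a model for $\mu$. Applying \eqref{eq:iso} to sets of measure $1/2$, we conclude that
$$\alpha_\mu(r)\le\PP\left(\zeta+\frac\Gamma{\sqrt\eta}>r\right)\le\PP\left(\Gamma>(1-\theta)\sqrt\eta\,r\right)+\PP(\zeta>\theta r)\le\frac12e^{-(1-\theta)^2\eta r^2/2}+\frac12e^{-h\theta r}.\qedhere$$
\end{proof}

\end{document}
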